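\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{A short proof of the existence of periodic orbits\\
near heteroclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W:\R^m\to\R$ be a double well potential whose wells are joined, up
to translation, by exactly two minimizing connections $\bar u_\pm$,
which are nondegenerate and are exchanged by a reflection symmetry of
$W$. Fusco, Gronchi and Novaga proved that the system $\Delta u=W_u(u)$
in $\R^2$ has solutions of every large period $L$ in $x$ that oscillate
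between $\bar u_-$ and $\bar u_+$, obey exponential estimates uniform in
$L$, and accumulate at a heteroclinic solution. We give a short proof.
On a quarter of a period the minimizer has a free end, and comparison
with a straight segment bounds its length as a curve in $L^2$. This
replaces the whole analysis of the translation parameter in the original
proof. The same comparison gives the companion theorem for
$\ddot u=W_u(u)$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the phase plane of $\ddot u=u^3-u$ the two separatrices that join
$-1$ and $1$ enclose a region filled with closed orbits, and the period
blows up as these orbits approach the separatrices. Each of them is a
\emph{brake orbit}: the particle runs back and forth between two points
where it stops. Phase plane analysis is no longer available for
\begin{equation}\label{system}
\ddot u=W_u(u),\qquad u:\R\to\R^m,
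\end{equation}
where the potential has two wells $a_-\neq a_+$,
\begin{equation}\label{W}
W(a_\pm)=0,\qquad W>0\ \text{ on }\R^m\setminus\{a_-,a_+\}.
\end{equation}
One works instead with the action
\[
J_I(u)=\int_I\Big(\frac12|\dot u|^2+W(u)\Big)dt ,
\]
which produces brake orbits of prescribed energy \cite{AS,FGN0,AMZ}.

The elliptic system
\begin{equation}\label{elliptic}
\Delta u=W_u(u),\qquad u:\R^2\to\R^m,
\end{equation}
has the form \eqref{system} for the curve $x\mapsto u(x,\cdot)$, with
potential $J_\R$. The wells are now the minimizing connections from
$a_-$ to $a_+$. Heteroclinic solutions between two of them were found by
Alama, Bronsard and Gui \cite{ABG} under a symmetry assumption and by
Schatzman \cite{Sch} without it; other proofs are in \cite{F,MS,Sm2}.
For solutions of prescribed energy, including brake orbits, see
\cite{Al,AM}, and for periodic solutions of mountain pass type see
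\cite{BLO}.

Fusco, Gronchi and Novaga \cite{FGN} prescribe the period and minimize
in a symmetric class; their scheme was later applied to mean field games
in \cite{CC}. They suppose that
\begin{equation}\label{Winv}
W(\gamma u)=W(u),\qquad u\in\R^m,
\end{equation}
where $\gamma$ is the orthogonal reflection in a hyperplane $\pi_\gamma$
through the origin. The difficulty for \eqref{elliptic} is that $J_\R$
is translation invariant, so that the layer $u(x,\cdot)$ might drift in
$y$ by an amount that grows with the period. In \cite{FGN} each
$u(x,\cdot)$ is split into a connection translated by $h(x)$ and an
orthogonal remainder. The function $h$ is controlled through Hamiltonian
identities, a case analysis and a cut-off lemma, and the remainder
through comparison maps in polar form and a second order differential
inequality.

Our purpose is to prove the two theorems of \cite{FGN} without this
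machinery. On a quarter period $[0,\ell]$ no condition is imposed at
$\ell$. At any $x$ we may therefore abandon the minimizer, move along a
segment to a nearby connection, and rest there. It follows that the
excess energy $F(x)$ stored in $[x,\ell]$ satisfies $F\le -CF'$. Hence
the curve $x\mapsto u(x,\cdot)$ has length in $L^2$ bounded
independently of $\ell$, which rules out the drift. The uniform decay in
$y$ then comes from the Pohozaev identity.

The tools have a history. Differential inequalities for the energy of a
tail go back to Toupin's work on Saint-Venant's principle \cite{T}. The
closest precedents are due to Smyrnelis. In \cite[Section 3]{Sm1} he
derives such an inequality from a comparison map and concludes that
minimal heteroclinics of fourth order systems have integrable velocity.
In \cite{Sm2} he treats heteroclinic solutions of \eqref{elliptic} as
curves in $L^2$ and deduces their exponential convergence from an $L^2$
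coercivity condition on $J_\R$. The coercivity itself is Schatzman's
\cite[Corollary 3.2, Lemma 4.5]{Sch}, and the triviality of finite
energy solutions in the plane is classical, see \cite{A}. What we add is
the observation that, thanks to the free end, these tools give all the
estimates uniformly in the period. We prove them in the form needed, and
take for granted only textbook facts.

The statements are in Sections \ref{finite} and \ref{infinite}, the
second being the main one, and the proofs are in Sections \ref{finite1}
and \ref{infinite1}. The Appendix proves the coercivity of $J_\R$. Of
Section \ref{finite1}, the main theorem needs only the notation
\eqref{segment} and Lemma \ref{trap}.

\subsection{The finite dimensional case}\label{finite}

Here $W$ is continuous, satisfies \eqref{W} and \eqref{Winv}, and
\begin{equation}\label{sigma}
\gamma a_\pm=a_\mp,\qquad \sqrt{W(z)}\ge\sigma(|z|)\quad\text{for some }
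\sigma\ge0\text{ with }\int_0^{\infty}\sigma=\infty .
\end{equation}
For $T>4$ let $\mathcal A^T$ consist of the $T$-periodic maps
$u\in H^1_{\rm loc}(\R;\R^m)$ with $u(-t)=\gamma u(t)$ and
$u(\frac T4+t)=u(\frac T4-t)$. The element $\tilde u$ of $\mathcal A^T$
that is affine on $[-1,1]$ and equals $a_+$ on $[1,\frac T4]$ has action
independent of $T$. Fix $C_0\ge J_{(0,T)}(\tilde u)$ and choose $M$ with
$\sqrt2\int_{2|a_+|}^M\sigma=C_0$.

\begin{theorem}[{\cite[Theorem 1.1]{FGN}}]\label{periodic}
There is $T_0$ such that, for $T\ge T_0$, the action $J_{(0,T)}$ has a
minimizer $u^T$ in $\mathcal A^T\cap\{\|u\|_{L^\infty}\le2M\}$ which is
Lipschitz continuous and has the following properties.
\begin{enumerate}
\item $J_{(0,T)}(u^T)\le C_0$ and $\|u^T\|_{L^\infty}\le M$.
\item $\frac12|\dot u^T|^2-W(u^T)=-W(u^T(\pm\frac T4))$ a.e.
\item For $0<q\le q_0:=\frac12|a_+-a_-|$ there is $\tau_q$, independent
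of $T$, such that $|u^T-a_+|<q$ on $[\tau_q,\frac T2-\tau_q]$ whenever
$T>4\tau_q$. In particular $u^T(\pm\frac T4)\to a_\pm$ as $T\to\infty$.
\item If $W\in C^1$, then $u^T$ solves \eqref{system} classically.
\end{enumerate}
Along a sequence $T_j\to\infty$, $u^{T_j}$ converges locally uniformly
to a Lipschitz map $u^H$ with $u^H(\pm\infty)=a_\pm$,
$u^H(-t)=\gamma u^H(t)$ and $\frac12|\dot u^H|^2=W(u^H)$ a.e.
\end{theorem}

\subsection{The infinite dimensional case}\label{infinite}

Now $W\in C^2$ satisfies \eqref{W}, \eqref{Winv} and
\begin{description}
\item[$\mathbf h_1$] $\liminf_{|u|\to\infty}W(u)>0$, and there is
$M\ge|a_\pm|$ such that $W(su)\ge W(u)$ for $|u|=M$,
$s\ge1$.\footnote{The inequality $M\ge|a_\pm|$ is tacit in \cite{FGN},
where maps with limits $a_\pm$ are taken to satisfy $|u|\le M$.}
\item[$\mathbf h_2$] The matrices $W_{uu}(a_\pm)$ are positive definite.
\end{description}
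We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
the inner product of $L^2(\R;\R^m)$, and set
\[
\mathcal H=\{v\in H^1_{\rm loc}(\R;\R^m):\ v(\pm\infty)=a_\pm,\
J_\R(v)<\infty\}.
\]
By $\mathbf h_2$, $\mathcal H=v+H^1(\R;\R^m)$ for any $v\in\mathcal H$.
We suppose that the set $\mathcal M$ of minimizers of $J_\R$ on
$\mathcal H$ consists of the translates of two distinct maps $\bar u_+$
and $\bar u_-=\gamma\bar u_+$. In particular $\gamma a_\pm=a_\pm$. Each
$\bar u\in\mathcal M$ solves \eqref{system} and, by $\mathbf h_2$, tends
to hyperbolic equilibria. So $\bar u'$ and $\bar u''$ decay
exponentially, and $\bar u'$ lies in the kernel of
\[
\mathcal L_{\bar u}w=-w''+W_{uu}(\bar u)w,\qquad w\in H^2(\R;\R^m).
\]
The last hypothesis is
\begin{description}
\item[$\mathbf h_3$] $\ker\mathcal L_{\bar u}=\R\bar u'$ for
$\bar u=\bar u_\pm$.
\end{description}

\begin{theorem}[{\cite[Theorem 1.2]{FGN}}]\label{periodic1}
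There are positive constants $L_0,k,K,k',K'$ such that, for each
$L\ge L_0$, system \eqref{elliptic} has a classical solution $u^L$ for
which:
\begin{enumerate}
\item $|u^L(x,y)-a_\pm|\le Ke^{-k|y|}$ for $x\in\R$ and $\pm y\ge0$.
\item $u^L(x+L,y)=u^L(x,y)$.
\item $u^L(\frac L4+x,y)=u^L(\frac L4-x,y)$.
\item $u^L(-x,y)=\gamma u^L(x,y)$.
\item For all $x\in\R$,
\[
\tfrac12\|u^L_x(x,\cdot)\|^2-J_\R(u^L(x,\cdot))
=-J_\R(u^L(\tfrac L4,\cdot)),\qquad
\langle u^L_x(x,\cdot),u^L_y(x,\cdot)\rangle=0 .
\]
\item $u^L$ minimizes
\[
\mathcal J(u)=\int_{(0,L)\times\R}\Big(\frac12|\nabla u|^2+W(u)\Big)dx\,dy
\]
in the class $\mathcal A^L$ of maps in $H^1_{\rm loc}(\R^2;\R^m)$ that
satisfy \textup{(ii)--(iv)} and $u(x,\pm\infty)=a_\pm$ for a.e.\ $x$.
\item $\|u^L(x,\cdot)-\bar u_+\|\le K'e^{-k'x}$ for $0\le x\le\frac L4$.
In particular $\|u^L(\frac L4,\cdot)-\bar u_+\|\to0$ as $L\to\infty$.
\end{enumerate}
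Along a sequence $L_j\to\infty$, $u^{L_j}$ converges in
$C^2([-l,l]\times\R)$, for every $l>0$, to a solution $u^H$ of
\eqref{elliptic} such that, uniformly in the other variable,
\begin{equation}\label{limits}
\lim_{y\to\pm\infty}u^H(x,y)=a_\pm,\qquad
\lim_{x\to\pm\infty}u^H(x,y)=\bar u_\pm(y).
\end{equation}
\end{theorem}

\begin{remark}
This is slightly more than is stated in \cite{FGN}. There $W\in C^3$,
the left side of (vii) is minimized over the translates of $\bar u_+$,
and the convergence to $u^H$ holds after a translation in $y$.
\end{remark}

\section{The proof of Theorem \ref{periodic}}\label{finite1}

For points $z,b$ of an affine space, let
\begin{equation}\label{segment}
p_{z,b}(s)=b+\max\{1-s,0\}\,(z-b),\qquad s\ge0,
\end{equation}
be the path that goes straight from $z$ to $b$ and then stays at $b$.
The next lemma is a familiar device, see \cite{AF,So,AMZ}. It uses only
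\eqref{W} and the continuity of $W$.

\begin{lemma}\label{trap}
Given $A>0$ and $0<q\le q_0=\frac12|a_+-a_-|$, there are $\kappa>0$ and
$\tau\ge1$ with the following property. If $|u|\le A$ on an interval
$I\supset[0,\tau]$ and $J_I(u)\le A$, then for some $t\in[0,\tau]$ and
$a\in\{a_-,a_+\}$:
\begin{itemize}
\item[\textup{(a)}] $J_{(0,\infty)}(p_{u(t),a})\le\kappa$;
\item[\textup{(b)}] $|u-a|<q$ on every interval $I'\subset I$ with
$t\in I'$ and $J_{I'}(u)<2\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d(z)=\min_\pm|z-a_\pm|$ and
$2\kappa=\frac q2\min\{\sqrt{2W(z)}:\frac q2\le d(z)\le q\}$. Choose
$\varepsilon\in(0,\frac q2)$ so that $J_{(0,\infty)}(p_{z,a_\pm})\le\kappa$
when $|z-a_\pm|\le\varepsilon$. Since $W$ has a positive lower bound on
$\{|z|\le A,\ d(z)\ge\varepsilon\}$, for $\tau$ large in terms of $A$
and $\varepsilon$ some $u(t)$, $t\in[0,\tau]$, is within $\varepsilon$
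of a well $a$. This gives (a). Crossing the shell
$\frac q2\le|z-a|\le q$ costs at least
$\int\sqrt{2W(u)}\,|\dot u|\ge2\kappa$, which gives (b).
\end{proof}

\noindent
Step 1. \emph{Existence.} Let $\ell=T/4$. Restriction to $[0,\ell]$
identifies $\mathcal A^T$ with the $H^1$ maps such that
$u(0)\in\pi_\gamma$, and divides the action by $4$. The direct method
gives a minimizer $u=u^T$ under the constraint $|u|\le2M$, and
$J_{(0,\ell)}(u)\le C_0/4$. Replacing $u$ by $\gamma u$ if necessary, we
have $|u(\ell)-a_+|\le|u(\ell)-a_-|$.

\smallskip\noindent
Step 2. \emph{Proof of} (iii), (i) \emph{and} (iv). Apply Lemma
\ref{trap} with $A=\max\{2M,C_0\}$, set $\tau_q=\tau$, and let
$\ell>\tau_q$. We may replace $u$ on $[t,\ell]$ by $p_{u(t),a}(\cdot-t)$,
so minimality and (a) give $J_{(t,\ell)}(u)\le\kappa$. By (b),
$|u-a|<q$ on $[t,\ell]$, and $a=a_+$ by Step 1. This is (iii).

Take $T_0>4\tau_{q_0}$. Then $|u(\ell)|<|a_+|+q_0\le2|a_+|$. If $|u|$
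reached $M$ we would get
$J_{(0,\ell)}(u)\ge\sqrt2\int_{2|a_+|}^M\sigma=C_0$, which is false. So
(i) holds and the constraint is inactive.

Let $W\in C^1$. The first variation at $u$ in a $T$-periodic direction
$\phi$ does not change when $\phi$ is replaced by $\gamma\phi(-t)$ or by
$\phi(\frac T2-t)$. We may thus replace $\phi$ by its average over the
group of order four generated by these involutions. The average is an
admissible variation, so the first variation vanishes. This gives (iv).

\smallskip\noindent
Step 3. \emph{Proof of} (ii). Let $\phi\in C([0,\ell];\R)$ and let $|s|$
be small. Reparametrize $u$ by the new time $t+s\int_0^t\phi$. Then
restore the length $\ell$ of the time interval, either by cutting off
the end or by prolonging with the constant $u(\ell)$. The second
operation adds at most $-sW(u(\ell))\int_0^\ell\phi+o(s)$ to the action.
By minimality,
\[
0\le s\int_0^\ell\phi\,\Big(W(u)-\frac12|\dot u|^2-W(u(\ell))\Big)dt+o(s).
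\]
Since $\phi$ and the sign of $s$ are arbitrary, (ii) follows. With (i)
it gives a Lipschitz bound independent of $T$.

\smallskip\noindent
Step 4. \emph{The limit.} A sequence $u_j=u^{T_j}$ converges locally
uniformly to an equivariant Lipschitz map $u^H$, and
$u^H(\pm\infty)=a_\pm$ by (iii). Comparing $u_j$ on $[0,b]$ with
$u^H(t)+\frac tb(u_j(b)-u^H(b))$ gives
$\limsup_j J_{(0,b)}(u_j)\le J_{(0,b)}(u^H)$. Hence the weak convergence
of $\dot u_j$ in $L^2(0,b)$ is strong, and (ii) yields
$\frac12|\dot u^H|^2=W(u^H)$ a.e. \qed

\section{The proof of Theorem \ref{periodic1}}\label{infinite1}

Set $\ell=L/4$, $S=(0,\ell)\times\R$, $c_0=J_\R(\bar u_\pm)$ and
$V=J_\R-c_0$, so that $V\ge0$ on $\mathcal H$. We abbreviate
$u(x,\cdot)$ to $u(x)$. Let $B\subset\R^m$ be a closed ball containing
$\{|z|\le M\}$ and the ranges of $\bar u_\pm$, and let
$\Lambda=\max_B|W_{uu}|$. All named constants are independent of $L$.

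If $u\in\mathcal A^L$ and $\mathcal J(u)<\infty$, then
$u(x)\in\mathcal H$ for a.e.\ $x$ and $\nabla u\in L^2(S)$. Hence
$u|_S$ belongs to the closed affine space
\[
X=\{u\in\bar u_++H^1(S;\R^m):\ u(0)=\gamma u(0)\}.
\]
Conversely, each $u\in X$ extends by reflection to a map in
$\mathcal A^L$, and
\[
\mathcal J(u)=4E(u)+c_0L,\qquad
E(u):=\int_0^\ell\Big(\frac12\|u_x(x)\|^2+V(u(x))\Big)dx .
\]
So (vi) amounts to minimizing $E$ on $X$, with no condition at $x=\ell$.

Translations in $y$ and the map $u\mapsto\gamma u$ preserve $X$, $E$ and
$\|u\|_{L^\infty}$, and together they act transitively on $\mathcal M$.
We may therefore use them to turn any given element of $\mathcal M$ into
$\bar u_+$. We call this \emph{normalizing}.

Two standard facts will be used. By interior $W^{2,p}$ and Schauder
estimates \cite{GT}, a weak solution of \eqref{elliptic} with values in
$B$ is classical and satisfies
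\begin{equation}\label{schauder}
\|u\|_{C^{2,1/2}(\R^2)}\le C^*,
\end{equation}
with $C^*$ depending only on $W$ and $B$. By interpolation, there are
$C>0$ and $\theta\in(0,1)$ such that, on every closed unit square $Q$,
\begin{equation}\label{interp}
\|w\|_{C^2(Q)}\le C\|w\|_{L^2(Q)}^\theta\|w\|_{C^{2,1/2}(Q)}^{1-\theta}.
\end{equation}

\subsection{Basic lemmas}

Hypothesis $\mathbf h_3$ enters only through the following lemma, which
is proved in the Appendix.

\begin{lemma}\label{coercive}
There is $\delta>0$ such that, if $v\in\mathcal H$, $|v|\le M$ and
$V(v)\le\delta$, then
\[
\delta\|v-\bar u\|^2\le V(v)\qquad\text{for some }\bar u\in\mathcal M .
\]
\end{lemma}

Next we estimate the cost of the path \eqref{segment} in $\mathcal H$.

\begin{lemma}\label{cost}
If $v\in\mathcal H$ has values in $B$ and $\bar u\in\mathcal M$, then
$p=p_{v,\bar u}$ satisfies
\[
\int_0^\infty\Big(\frac12\|p'(s)\|^2+V(p(s))\Big)ds
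\le V(v)+(1+\Lambda)\|v-\bar u\|^2 .
\]
\end{lemma}

\begin{proof}
The integrand vanishes for $s>1$. For $0<s<1$ we have $p'=\bar u-v$.
The Dirichlet integral is convex, $W(z)+\frac\Lambda2|z|^2$ is convex on
$B$, and $V(\bar u)=0$. Therefore
$V(p(s))\le(1-s)V(v)+\frac\Lambda2s(1-s)\|v-\bar u\|^2$.
\end{proof}

The path from $\frac12(\bar u_++\bar u_-)$ to $\bar u_+$, restricted to
$[0,\ell]$, belongs to $X$. By Lemma \ref{cost} it satisfies $E\le C_0$
for a constant $C_0$.

\begin{lemma}\label{exist}
If $\ell>C_0/\delta$, then $E$ has a minimizer $u$ on $X$ with
$|u|\le M$. Its extension to $\R^2$ is a classical solution of
\eqref{elliptic}.
\end{lemma}

\begin{proof}
The radial projection onto $\{|z|\le M\}$ is $1$-Lipschitz, commutes
with $\gamma$, fixes $a_\pm$ and, by $\mathbf h_1$, does not increase
$W$. So there is a minimizing sequence with $|u_n|\le M$ and
$E(u_n)\le C_0$. As $\ell>C_0/\delta$, we have $V(u_n(x_n))\le\delta$
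for some $x_n$. By Lemma \ref{coercive} we can normalize $u_n$ so that
$\|u_n(x_n)-\bar u_+\|\le1$. Then
$\|u_n(x)-\bar u_+\|\le1+\sqrt{2C_0\ell}$ on $[0,\ell]$, and
$u_n-\bar u_+$ is bounded in $H^1(S)$. A subsequence converges weakly
and a.e. The limit $u\in X$ is a minimizer, by the lower semicontinuity
of the Dirichlet integral and Fatou's lemma.

Let $\phi$ be smooth, $L$-periodic in $x$ and zero for large $|y|$. The
first variation of $\mathcal J$ at $u$ takes the same value on $\phi$,
on $\gamma\phi(-x,y)$ and on $\phi(\frac L2-x,y)$. It therefore equals
its value on the average of $\phi$ over the group of order four
generated by these involutions, and that value is zero by minimality.
So $u$ is a weak solution, and \eqref{schauder} applies.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{periodic1}}

The minimizer of Lemma \ref{exist} satisfies (ii)--(iv) and (vi). The
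next lemma is the heart of the proof.

\begin{lemma}\label{xdecay}
For $L$ large, the minimizer can be normalized so that \textup{(vii)}
holds.
\end{lemma}

\begin{proof}
Consider the absolutely continuous function
\[
F(x)=\int_x^\ell\Big(\frac12\|u_x(s)\|^2+V(u(s))\Big)ds\le C_0 ,
\]
and let $x\in(0,\ell)$ be such that $u(x)\in\mathcal H$. If
$V(u(x))\le\delta$, take $\bar u$ from Lemma \ref{coercive} and replace
$u$ on $[x,\ell]$ by $p_{u(x),\bar u}(\cdot-x)$. The end $\ell$ is free,
so the new map is in $X$, even if $\ell-x<1$. Minimality and Lemma
\ref{cost} give
\[
F(x)\le\Big(1+\frac{1+\Lambda}{\delta}\Big)V(u(x)).
\]
If $V(u(x))>\delta$, then simply $F(x)\le\frac{C_0}{\delta}V(u(x))$.
Define $k'$ by $\frac1{2k'}=1+\frac{1+\Lambda+C_0}{\delta}$. In both
cases $2k'F(x)\le V(u(x))$. Thus $2k'F\le-F'$ a.e., and
\[
F(x)\le C_0e^{-2k'x},\qquad 0\le x\le\ell .
\]
The Cauchy--Schwarz inequality on consecutive intervals of length at
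most one now bounds the length of the curve:
\begin{equation}\label{length}
\int_x^\ell\|u_x(s)\|\,ds\le\sum_{n\ge0}\sqrt{2C_0}\,e^{-k'(x+n)}
=:C_1e^{-k'x}.
\end{equation}
Choose $\xi\in(\ell-1,\ell)$ with
$V(u(\xi))\le F(\ell-1)\le C_0e^{-2k'(\ell-1)}$. For $\ell$ large this
is at most $\delta$, and by Lemma \ref{coercive} we can normalize $u$ so
that $\|u(\xi)-\bar u_+\|\le\sqrt{C_0/\delta}\,e^{-k'(\ell-1)}$. For
$x\in[0,\ell]$ we have $\min\{x,\xi\}\ge x-1$, so \eqref{length} gives
\[
\|u(x)-\bar u_+\|\le\|u(x)-u(\xi)\|+\|u(\xi)-\bar u_+\|
\le\big(C_1+\sqrt{C_0/\delta}\big)e^{-k'(x-1)}.\qedhere
\]
\end{proof}

From now on $u^L$ is the normalized minimizer. By (vii) and the
symmetries,
\begin{equation}\label{L2}
\int_{I\times\R}\min_\pm|u^L(x,y)-\bar u_\pm(y)|^2\,dx\,dy
\le\frac{2K'^2}{k'}\qquad\text{for every interval $I$ of length $L$.}
\end{equation}

\begin{lemma}\label{ydecay}
For $L$ large, $u^L$ satisfies \textup{(i)}.
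\end{lemma}

\begin{proof}
We treat $y\ge0$; the other half plane is handled in the same way. By
$\mathbf h_2$ there are $\rho,k>0$ such that
$W_u(z)\cdot(z-a_+)\ge2k^2|z-a_+|^2$ for $|z-a_+|\le\rho$. We claim
that, for some $R>0$,
\begin{equation}\label{near}
|u^L(x,y)-a_+|\le\rho\qquad\text{whenever } L\ge R,\ y\ge R,\ x\in\R .
\end{equation}
Otherwise $|u^{L_j}(x_j,y_j)-a_+|>\rho$ with $L_j,y_j\to\infty$. By
\eqref{schauder}, a subsequence of $u^{L_j}(x_j+\cdot,y_j+\cdot)$
converges in $C^2_{\rm loc}$ to a solution $w$ of \eqref{elliptic} with
$|w|\le M$ and $|w(0)-a_+|\ge\rho$. Since $\bar u_\pm(y_j+y)\to a_+$,
Fatou's lemma and \eqref{L2} give $w-a_+\in L^2(\R^2)$. As
$|\Delta w|\le\Lambda|w-a_+|$, we also have $\Delta w\in L^2$, hence
$\nabla w\in L^2$. Moreover $W(w)\le\frac\Lambda2|w-a_+|^2$, so
$g=\frac12|\nabla w|^2+W(w)$ is integrable on $\R^2$.

By \eqref{elliptic}, the vector field
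\[
\big(xg-w_x\cdot(xw_x+yw_y),\ \ yg-w_y\cdot(xw_x+yw_y)\big)
\]
has divergence $2W(w)$. Integration over the disk $D_r$ of radius $r$
about the origin gives the Pohozaev identity
\[
2\int_{D_r}W(w)=r\int_{\partial D_r}\big(g-|\partial_rw|^2\big)
\le r\int_{\partial D_r}g .
\]
Since $g\in L^1$, the right side tends to zero along a sequence
$r\to\infty$. Thus $W(w)\equiv0$, so $w$ is constant, and the constant
is $a_+$. This contradiction proves \eqref{near}.

Now let $L\ge R$ and $\varepsilon>0$. By \eqref{near} the function
\[
\psi=|u^L-a_+|^2-\rho^2e^{-2k(y-R)}-\varepsilon e^{2ky}
\]
satisfies $\Delta\psi\ge4k^2\psi$ for $y>R$. It is periodic in $x$, and
negative for $y=R$ and for large $y$. It cannot have a positive maximum,
so $\psi\le0$. Letting $\varepsilon\to0$, and using $|u^L-a_+|\le2M$ for
$0\le y\le R$, we obtain (i) with $K=(\rho+2M)e^{kR}$.
\end{proof}

Fix $L_0$ so that Lemmas \ref{exist}--\ref{ydecay} apply for $L\ge L_0$.
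From (i), \eqref{schauder} and \eqref{interp},
\begin{equation}\label{Ddecay}
|Du^L(x,y)|+|D^2u^L(x,y)|\le Ce^{-\theta k|y|}.
\end{equation}
Every classical solution of \eqref{elliptic} satisfies
\begin{align*}
\partial_x\Big(\tfrac12|u_x|^2-\tfrac12|u_y|^2-W(u)\Big)
&=-\partial_y(u_x\cdot u_y),\\
\partial_x(u_x\cdot u_y)
&=\partial_y\Big(\tfrac12|u_x|^2-\tfrac12|u_y|^2+W(u)\Big).
\end{align*}
By (i) and \eqref{Ddecay} we may integrate in $y$, and we find that the
left sides in (v) do not depend on $x$. Evaluating them at $x=L/4$,
where $u^L_x=0$ by (iii), proves (v).

Finally, by \eqref{schauder}, a sequence $u^{L_j}$ with $L_j\to\infty$
converges in $C^2_{\rm loc}$ to a solution $u^H$. By (i) and
\eqref{Ddecay} the convergence holds in $C^2([-l,l]\times\R)$ for every
$l$. The limit inherits (i), (iv), and (vii) for all $x\ge0$. The first
limit in \eqref{limits} follows from (i). Applying \eqref{interp} to
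$u^H-\bar u_+$ and using (vii), we get
$|u^H(x,y)-\bar u_+(y)|\le Ce^{-\theta k'x}$ for $x\ge0$. Together with
(iv) this gives the second limit, and Theorem \ref{periodic1} is proved.
\qed

\appendix
\section{Appendix}

Lemma \ref{coercive} is a weak form of Schatzman's estimates \cite{Sch}.
It involves only the $L^2$ distance, and for this it is enough to know
that minimizing sequences of $J_\R$ converge uniformly.

\begin{proof}[Proof of Lemma \ref{coercive}]
If the lemma fails, there are $v_n\in\mathcal H$ with $|v_n|\le M$,
$V(v_n)\le\frac1n$ and
\begin{equation}\label{contra}
V(v_n)<\tfrac1n\|v_n-\bar u\|^2\qquad\text{for all }\bar u\in\mathcal M .
\end{equation}
After a translation, $v_n(0)$ is equidistant from the two wells, so that
$|v_n(0)-a_\pm|\ge q_0$.

\smallskip\noindent
Step 1. \emph{A subsequence converges uniformly on $\R$ to some
$\bar u\in\mathcal M$.} Fix $q\in(0,q_0]$. Apply Lemma \ref{trap} to
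$v_n$, with $A=\max\{M,c_0+1\}$, $I=\R$ and $n>1/\kappa$. Suppose that
$a=a_-$. Replacing $v_n$ on $(-\infty,t]$ by $p_{v_n(t),a}(t-\cdot)$
gives an element of $\mathcal H$, whose action is at least $c_0$. So, by
(a),
\[
J_{(-\infty,t]}(v_n)\le V(v_n)+\kappa<2\kappa .
\]
Then (b) gives $|v_n(0)-a_-|<q$, which is false. Thus $a=a_+$, and the
same replacement on $[t,\infty)$ shows that $|v_n-a_+|<q$ on
$[\tau,\infty)$. Reversing the variable, we likewise get $|v_n-a_-|<q$
on $(-\infty,-\tau]$.

Since $\|v_n'\|$ is bounded, a subsequence converges locally uniformly
to a map $\bar u$ with $J_\R(\bar u)\le c_0$. As $q$ is arbitrary and
$\tau$ does not depend on $n$, the convergence is uniform on $\R$ and
$\bar u(\pm\infty)=a_\pm$. Hence $\bar u\in\mathcal M$.

\smallskip\noindent
Step 2. \emph{Orthogonality.} Because $\bar u'\in L^1$, the continuous
functions $r\mapsto\langle v_n(\cdot+r)-\bar u,\bar u'\rangle$ converge
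uniformly to $\langle\bar u(\cdot+r)-\bar u,\bar u'\rangle$. The limit
vanishes at $r=0$ with derivative $\|\bar u'\|^2>0$, so for large $n$
they have zeros $r_n\to0$. Then $w_n=v_n(\cdot+r_n)-\bar u\in H^1$ is
orthogonal to $\bar u'$ and tends to zero uniformly.

\smallskip\noindent
Step 3. \emph{The second variation.} The self-adjoint operator
$\mathcal L_{\bar u}$ is nonnegative, since $\bar u$ is a minimizer. By
$\mathbf h_2$, $W_{uu}(\bar u)$ is uniformly positive definite outside a
compact interval, so by Weyl's theorem the essential spectrum of
$\mathcal L_{\bar u}$ has a positive lower bound. Thus $0$ is isolated
in the spectrum, and by $\mathbf h_3$ there is $\lambda>0$ such that
\[
\mathcal Q(w):=\int_\R\big(|w'|^2+W_{uu}(\bar u)w\cdot w\big)dy
\ge\lambda\|w\|^2
\qquad\text{for }w\in H^1,\ \langle w,\bar u'\rangle=0 .
\]
Expand $W$ to second order about $\bar u$. The linear terms in
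$J_\R(\bar u+w_n)$ cancel because $\bar u$ solves \eqref{system}, and
$W_{uu}$ is uniformly continuous on bounded sets. Hence, for large $n$,
\[
V(v_n)=V(\bar u+w_n)=\tfrac12\mathcal Q(w_n)+o(1)\|w_n\|^2
\ge\tfrac\lambda4\|v_n-\bar u(\cdot-r_n)\|^2 .
\]
This contradicts \eqref{contra}.
\end{proof}

\end{document}
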